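\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\f}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[The Calabi conjecture on affine varieties]{Complex Monge-Amp\`ere equations with poles and the Calabi conjecture on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve complex Monge-Amp\`ere equations whose right-hand side has a pole of high order along an arbitrary ample divisor $D$ of a projective manifold $X$, with solutions that define complete metrics. Consequently, if $a$ exceeds a constant depending only on $(X,D)$, every smooth form in $c_1(X)-a\,c_1(D)$ is the Ricci form of a complete K\"ahler metric on $X\setminus D$.
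\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq 2$, and let $D=\sum m_jD_j$ be an effective ample divisor on $X$. Fix sections $s$, $s_j$ defining $D$, $D_j$, and hermitian metrics on the corresponding line bundles. Given $a\in\R$ and a positive function $f$, we study the equation
\begin{equation}\label{eq: main}
(\omega+dd^c\f)^n=\frac{f}{|s|^{2a}}\,\omega^n \quad\text{on } X\setminus D .
\end{equation}

For smooth $f$, solving (\ref{eq: main}) amounts to prescribing the Ricci form of $\omega+dd^c\f$ in the class $c_1(X)-a\,c_1(D)$. The case $a=0$ is the Calabi conjecture, proved by Yau \cite{Y78}. When the right-hand side has finite mass $\int_X\omega^n$ there is a weak solution \cite{GZ07}. Di Nezza and Lu \cite{DL17} showed that it is smooth outside $D$ for a large class of densities and with no assumption on the singularities of $D$ (see \cite{GM26,Tr26} for big classes).

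On a non-compact manifold, however, the Calabi problem asks for a \emph{complete} metric, and here the known results depend on the geometry of $D$. If $D$ is smooth, Tian and Yau solved the problem for $a=1$ \cite{TY90}. For $a>1$ they realized a form $\Omega\in c_1(X)-a\,c_1(D)$ provided that $D$ carries a K\"ahler metric with
\begin{equation}\label{eq: TY}
\Ric(\omega_D)=(a-1)\,\omega_D+\Omega|_D ,
\end{equation}
see \cite{TY91,BK90}. This equation has the sign of the K\"ahler-Einstein equation on a Fano manifold, and no general existence theorem is available for it. For divisors with normal crossings, Auvray \cite{Auv17} treated volume forms of Poincar\'e type, and complete Ricci-flat metrics were found by Collins and Li \cite{CL22} and by Li and Liu \cite{LL26} when $D$ is anticanonical with fewer than $n$ components, all ample.

Our first result shows that all these restrictions disappear when $a$ is large.

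\begin{mthm}\label{thm: ricci}
There is a constant $a_0=a_0(X,D)$ with the following property. For every real $a\geq a_0$, every smooth closed real $(1,1)$-form $\Omega\in c_1(X)-a\,c_1(D)$ and every K\"ahler form $\omega$ on $X$, there is a complete K\"ahler metric $\omega+dd^c\f$ on $X\setminus D$ such that
$$\Ric(\omega+dd^c\f)=\Omega .$$
If $X=\PP^n$ one can take $a_0=4n^4$ for every $D$.
\end{mthm}

The divisor may be reducible, non-reduced and arbitrarily singular, so that every smooth affine variety is of the form $X\setminus D$. The threshold $a_0$ is independent of $\Omega$, and $\Omega$ need not have a sign. Since (\ref{eq: TY}) is not assumed, the statement appears to be new even on $\C^n$.

We can also allow $f$ to be singular. Let $p\geq0$. We say that $0<f\in\Cc^\infty(X\setminus D)$ satisfies Condition $\Mc(p)$ if
\begin{itemize}
\item[(i)] for some $C>0$ we have $C^{-1}|s|^{2p}\leq f\leq C|s|^{-2p}$ and
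$$|d\log f|_\omega^2+|dd^c\log f|_\omega\leq C|s|^{-2p};$$
\item[(ii)] for each $j$ there is $c_j\in\R$ such that $f/|s_j|^{2c_j}$ extends as a smooth positive function near a dense Zariski open subset of $D_j$.
\end{itemize}
Smooth positive functions on $X$ satisfy $\Mc(0)$. The densities $e^{\psi^+-\psi^-}$ of \cite{DL17} satisfy $\Mc(p)$ for some $p$ when $\psi^\pm$ have analytic singularities, with smooth remainder, contained in $D$.

\begin{mthm}\label{thm: MA}
For each $p\geq0$ there are constants $a_0,\kappa$, depending only on $X,D,p$, such that the following holds. If $a\geq a_0$ and $f$ satisfies Condition $\Mc(p)$, then (\ref{eq: main}) has a smooth solution $\f$ which is an exhaustion function of $X\setminus D$. The metric $\omega+dd^c\f$ is complete and, for some $C>0$,
$$C^{-1}|s|^{-2a/n+\kappa}\,\omega\leq\omega+dd^c\f\leq C|s|^{-2a/n-\kappa}\,\omega .$$
\end{mthm}

Unlike in the compact case, the solution is far from unique. One can choose its leading term along $D$.

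\begin{mthm}\label{thm: asymp}
In Theorem \ref{thm: MA}, let $\ell$ be the least integer with $n\ell\geq a+p+n$, and let $\sigma=(\sigma_1,\dots,\sigma_{n-1})$ be general sections of $\mathcal O(\ell D)$. Then $\f$ can be chosen so that $|s|^{2\ell}\f$ extends continuously to $X$ and equals $|\sigma|^2$ on $D$. Different functions $|\sigma|^2$ on $D$ give different metrics. In particular there is a continuum of complete metrics with the given class and volume form.
\end{mthm}

\noindent{\bf Remark.} {\it A lower bound on $a$ is necessary. There is no complete solution when $f$ is smooth on $X$ and $a$ is below the log canonical threshold of $D$ (Proposition \ref{prop: small}). Theorem \ref{thm: ricci} also fails for $a=1$, since the complement of a line and a transverse conic in $\PP^2$ has no complete Ricci-flat metric \cite[Theorem 1.2]{LL26}. We do not determine the optimal $a_0$, and we obtain no new Ricci-flat metrics.}

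\medskip

The proof does not start from a metric on $D$. We use instead the map $F=\sigma/s^\ell:X\setminus D\to\C^{n-1}$, whose pole has order slightly larger than $a/n$. The function $|F|^2$ has zero Monge-Amp\`ere measure, and we add a term $\rho^2$ which gives the fibers of $F$ the right area near their ends. At large scale, the function $r^2=|F|^2+\rho^2$ only sees thin tubes around the ends of the curve $\{F=0\}$, and each tube is asymptotic to a flat cone. The singularities of $D$, the critical points of $F$ and the variation of $f$ along $D$ all collapse to a set of real codimension two, near which crude barriers suffice. This leads to a solution $\f=r^2+O(r^\gamma)$ with $\gamma<2$. We then prove a Laplacian estimate which loses a power of $|s|$ \emph{independent of $a$}. For large $a$ this gives completeness.

Several ingredients have precedents. Fibrations were used to construct complete Ricci-flat metrics in \cite{H12,Li19,Sz19,CR21}. Combining Savin's theorem with a non-concentration estimate on a singular cone is a method of Chiu and Sz\'ekelyhidi \cite{CS23}, which Liu \cite{Liu26} applied at infinity to equations solved on a compactification. The control of slowly growing harmonic functions by a degree argument, with the volume form varied in a distant annulus, appears in \cite{LL26}. Our penalized equations are in the spirit of \cite{Be19}.

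The paper is organized as follows. Section \ref{sect: prelim} recalls three classical results and studies harmonic functions on flat cones. In Section \ref{sect: model} we construct the model potential and the barriers. Section \ref{sect: complete} contains the uniform and Laplacian estimates and the proofs of Theorems \ref{thm: ricci} and \ref{thm: MA}. Theorem \ref{thm: asymp} is proved in Section \ref{sect: asymp}.

\section{Preliminaries}\label{sect: prelim}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\Ric(\alpha)=-dd^c\log\alpha^n$, $\Delta_\alpha=\tr_\alpha dd^c$ and $\omega_u=\omega+dd^cu$. Changing the hermitian metrics does not affect Condition $\Mc(p)$. We may thus assume that
$$t:=-\log|s|^2\geq0,\qquad dd^ct=\theta\quad\text{on } U:=X\setminus D,$$
where $\theta$ is a K\"ahler form on $X$. Note that $|dt|^2_\theta\leq Ce^t$. The curvature form of the metric on $\mathcal O(D_j)$ is denoted by $\Theta_j$. Solutions of Monge-Amp\`ere equations are always understood to be smooth and to define K\"ahler forms.

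\subsection{Three classical results}

\begin{thm}[{\cite[Theorem 4]{Y78}}]\label{thm: Yau}
Let $\alpha$ be a K\"ahler form on $X$ and let $E\in\Cc^\infty(X\times\R)$ be non-decreasing in the second variable. Assume that $\int_Xe^{E(\cdot,v_0)}\alpha^n=\int_X\alpha^n$ for some $v_0\in\R$. Then $(\alpha+dd^cv)^n=e^{E(\cdot,v)}\alpha^n$ has a solution, and two solutions differ by a constant.
\end{thm}

Next is the Aubin-Yau inequality (see \cite[Lemma 2.2]{CGP13}).

\begin{lem}\label{lem: AY}
There are constants $A,C\geq0$, depending only on $\theta$, such that every K\"ahler form $\alpha$ with $\alpha^n=e^E\theta^n$ satisfies
$$\Delta_\alpha\log\tr_\theta\alpha\geq\frac{\Delta_\theta E-C}{\tr_\theta\alpha}-A\,\tr_\alpha\theta .$$
If $\theta$ has non-negative bisectional curvature one can take $A=0$.
\end{lem}

Finally, Savin's small perturbation theorem \cite{Sa07}, combined with the Schauder estimates, gives the following.

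\begin{thm}\label{thm: Savin}
Let $\alpha$ be a K\"ahler form on the unit ball of $\C^n$ with $\alpha\geq K^{-1}dd^c|z|^2$ and $\|\alpha\|_{\Cc^2}\leq K$. There are $\vep,C>0$, depending on $n,K$, such that any solution of $(\alpha+dd^cv)^n=\alpha^n$ with $|v|\leq\vep$ satisfies $\|v\|_{\Cc^{2,1/2}(|z|<1/2)}\leq C\sup|v|$.
\end{thm}

\subsection{Harmonic functions on flat cones}\label{sect: cones}

Given finitely many numbers $b_i>0$, let $\Kc$ be the disjoint union of one copy of $\C^{n-1}\times\C^*$ for each $i$. On the sheet with $b=b_i$ and coordinates $(w,\zeta)$ we set
$$\rho_0=|\zeta|^b,\qquad r_0^2=|w|^2+\rho_0^2,\qquad\omega_0=dd^cr_0^2,\qquad\lambda\cdot(w,\zeta)=(\lambda w,\lambda^{1/b}\zeta).$$
The metric $\omega_0$ is flat, with Laplacian
$$\Delta_0=\sum_l\partial_{w_l}\partial_{\bar w_l}+b^{-2}|\zeta|^{2-2b}\partial_\zeta\partial_{\bar\zeta}.$$
We put $\Kc_L=\{r_0<L\}$. Since $\log|\zeta|$ is harmonic, the maximum principle holds for bounded functions on bounded open subsets of $\Kc$ with no boundary condition on the axis $\{\zeta=0\}$.

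The functions $\zeta^j$, $w_l\zeta^j$ and $\bar w_l\zeta^j$, for integers $j\geq0$, are harmonic and homogeneous of degree $j/b$ or $1+j/b$. Let $\Pc$ be the real vector space spanned, on each sheet separately, by the real and imaginary parts of those of degree $<2$. We fix a norm on $\Pc$ and a number $\gamma\in(1,2)$ larger than all these degrees. An element of $\Pc$ which is $O(r_0^\gamma)$ as $r_0\to0$ is then zero.

Let $N=\dim\Pc$, and choose points $z_1,\dots,z_N\in\Kc_1$ such that evaluation at these points is an isomorphism $\Pc\to\R^N$. For $\nu>0$, let $I_\nu H$ be the element of $\Pc$ which agrees with a function $H$ at the points $\nu\cdot z_i$.

\begin{lem}\label{lem: Taylor}
Let $H$ be a bounded harmonic function on $\Kc_{1/2}$. There is a unique $I_0H\in\Pc$ such that $H-I_0H=O(r_0^\gamma)$, and
$$\|I_\nu H\|\leq C\sup|H|,\qquad0\leq\nu\leq1/4 .$$
Moreover, every harmonic function on $\Kc$ which is $O(1+r_0^\gamma)$ belongs to $\Pc$.
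\end{lem}

\begin{proof}
We work on one sheet and assume $|H|\leq1$. We first bound the derivatives in $w$. Let $L<1/2$ and $(w^0,\zeta^0)\in\Kc_L$, and set
$$g=|w-w^0|^2+(|\zeta|^{2b}-|\zeta^0|^{2b})^2 .$$
Then $\Delta_0g\leq C$ on $\Kc_{1/2}$, and $\{g\leq\delta^2\}\subset\Kc_{1/2}$ for some $\delta=\delta(L)>0$. Let $\xi$ be one of the real coordinates of $w-w^0$, and let $H'$ be the odd part of $H$ with respect to $\xi$. The function $\delta^{-2}(g+2C\xi(\delta-\xi))$ is superharmonic on $\{g<\delta^2,\ \xi>0\}$. It dominates $|H'|$ on the boundary, hence inside. Thus $|\partial_\xi H(w^0,\zeta^0)|\leq2C/\delta$. Since $\partial_\xi H$ is again harmonic we can iterate, and the $w$-derivatives of $H$ of order $\leq3$ are uniformly bounded on $\Kc_{1/4}$.

Fix $\gamma'\in(\gamma,2)$. By the choice of $\gamma$, the number $\gamma'b$ is not an integer. Let $J(\zeta)$ be the restriction to $\{w=0\}$ of $H$, or of one of its first derivatives in $w$. Then $J$ is bounded, and the equation gives $|J_{\zeta\bar\zeta}|\leq C|\zeta|^{2b-2}\leq C|\zeta|^{\gamma'b-2}$. The potential of $dd^cJ$ for the kernel
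$$\log|1-\zeta/\zeta'|^2+2\,\mathrm{Re}\sum_{1\leq j<\gamma'b}\frac1j(\zeta/\zeta')^j$$
is $O(|\zeta|^{\gamma'b})$ by scaling, and it differs from $J$ by a bounded harmonic function. Hence $J$ is a harmonic polynomial up to $O(\rho_0^{\gamma'})$. We insert this in Taylor's formula in $w$ and discard the monomials of degree $\geq2$. This gives $I_0H\in\Pc$ with
\begin{equation}\label{eq: Taylor}
\|I_0H\|\leq C,\qquad|H-I_0H|\leq Cr_0^{\gamma'} .
\end{equation}
As all degrees in $\Pc$ are smaller than $\gamma$, we get $\|I_\nu(H-I_0H)\|\leq C\nu^{\gamma'-\gamma}$, which bounds $I_\nu H$.

If $H=O(1+r_0^\gamma)$ on $\Kc$, then (\ref{eq: Taylor}) rescaled to $\Kc_L$ gives $|H-I_0H|\leq CL^{\gamma-\gamma'}r_0^{\gamma'}$, and we let $L\to+\infty$.
\end{proof}

The next lemma says that $I_\nu H$ can be steered by sources which stay away from the axis.

\begin{lem}\label{lem: sources}
There is a linear map $P\mapsto q_P$ from $\Pc$ to the smooth functions with compact support in $\Kc\cap\{1/2\leq r_0\leq3/4\}$, with the following property. If $\Delta_0H=q_P$ on $\Kc_1$ and $H=O(1-r_0^2)$, then
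$$\|I_\nu H-P\|\leq\tfrac12\|P\|,\qquad0\leq\nu\leq1/4 .$$
\end{lem}

\begin{proof}
Let $\chi_1$ be a cut-off function of $r_0$, equal to $1$ for $r_0\leq1/2$ and to $0$ for $r_0\geq3/4$. Since $r_0\partial_{r_0}$ preserves $\Pc$, we have $|\Delta_0(\chi_1P)|\leq C\|P\|$. Let $\chi_2$ be a cut-off function of $\rho_0$, equal to $0$ for $\rho_0\leq\delta/2$ and to $1$ for $\rho_0\geq\delta$. Set $q_P=\chi_2\,\Delta_0(\chi_1P)$. As $\Delta_0\rho_0=1/(4\rho_0)$, we have
$$|\Delta_0(H-\chi_1P)|\leq4C\delta\|P\|\,\Delta_0\rho_0 .$$
The maximum principle gives $|H-\chi_1P|\leq4C\delta\|P\|(1-\rho_0)$. It remains to apply Lemma \ref{lem: Taylor} to $H-P$ and to fix $\delta$ small enough.
\end{proof}

\section{The model potential}\label{sect: model}

From now on $f$ satisfies Condition $\Mc(p)$ and $\mu:=fe^{at}\omega^n$. By (i) we have $|c_j|\leq pm_j$. With $\ell$ as in Theorem \ref{thm: asymp} and $A$ as in Lemma \ref{lem: AY}, set
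$$\beta=a-(n-1)\ell,\qquad k=2p+2n+1,\qquad k_1=2(nk+A+1).$$
Since $p+n\leq n\ell-a<p+2n$, we have
\begin{equation}\label{eq: exponents}
a+p\leq n(\ell-1),\qquad\ell-k<\beta-p-1,\qquad\beta+p\leq\ell-2 .
\end{equation}
We choose $a_0=a_0(X,D,p)$ so that, for all $a\geq a_0$ and all $|c_j|\leq pm_j$,
\begin{equation}\label{eq: a0}
\ell D\text{ is very ample},\qquad\ell\geq k+(n-1)k_1,\qquad(\beta-1)\theta\geq\sum(1+c_j)\Theta_j .
\end{equation}
In particular $\ell\geq2k$ and $a>p$. We fix $a\geq a_0$. The constants $C$ below may depend on all the data, but not on the large parameters $\lambda$ and $R$.

\subsection{Construction}

By Bertini's theorem, general sections $\sigma_1,\dots,\sigma_{n-1}$ of $\mathcal O(\ell D)$ cut the support of $D$ transversally in finitely many smooth points $o_i$, at which (ii) holds. Put $F=\sigma/s^\ell$.

Near $o_i\in D_j$, choose a local equation $x$ of $D_j$ and a frame in which $s=x^{m_j}$. Let $y\in\C^{n-1}$ represent $\sigma$ in the induced frame. Then $(x,y)$ are coordinates centered at $o_i$. We set
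$$w=F=y/x^{m_j\ell},\qquad\zeta=a_i/x,\qquad b=b_i=m_j\beta-c_j-1,$$
where $a_i>0$ is chosen below. By (\ref{eq: exponents}) we have $0<b\leq m_j\ell-1$. The functions $(w,\zeta)$ identify a small polydisc around $o_i$, with $D$ removed, with an open subset of a sheet of the cone $\Kc$ of Section \ref{sect: cones}. We call these sets the \emph{tubes}.

Up to smooth positive factors in $(x,y)$, both $\mu$ and $\omega_0^n$ equal
$$|x|^{2c_j-2am_j}\,|dx\wedge dy|^2=|x|^{-2b}\,|d\log x\wedge dw|^2 .$$
We choose $a_i$ so that $\mu/\omega_0^n=1$ at $o_i$. Now define on $U$
$$\rho^2=e^{\beta t+g}\prod_j|s_j|^{2+2c_j},\qquad r^2=|F|^2+\rho^2,\qquad B_\lambda=\{r<\lambda\}.$$
Here $g\in\Cc^\infty(X)$ satisfies $dd^cg\geq-\theta$, and its values $g(o_i)$ are such that the smooth positive function $\rho^2/\rho_0^2$ of $(x,y)$ equals $1$ at $o_i$. To obtain $g$, take a $\theta$-psh function with logarithmic poles at the $o_i$ and smooth elsewhere, add a large constant, and near $o_i$ replace it by its regularized maximum with the required value.

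\begin{lem}\label{lem: model}
The functions $\log\rho^2$ and $\log r^2$ are psh on $U$, and
\begin{gather}
C^{-1}e^{(\ell-k)t}\leq r^2\leq Ce^{\ell t},\qquad\rho^2\leq Ce^{(\ell-2)t},\label{eq: size}\\
dd^c\rho^2\leq Ce^{(\ell-1)t}\theta,\qquad r^{-2}dr^2\wedge d^cr^2\leq dd^cr^2\leq Cr^2e^{(k+1)t}\theta .\label{eq: hess}
\end{gather}
In the tubes we have
\begin{equation}\label{eq: tube}
\Big|\frac{\rho^2}{\rho_0^2}-1\Big|+\Big|\frac{\mu}{\omega_0^n}-1\Big|+|dd^c\rho^2-dd^c\rho_0^2|_{\omega_0}+|\omega|_{\omega_0}\leq C(|x|+|y|).
\end{equation}
\end{lem}

\begin{proof}
Plurisubharmonicity follows from (\ref{eq: a0}). We have $|F|^2\leq Ce^{\ell t}$ and $C^{-1}e^{(\beta-p-1)t}\leq\rho^2\leq Ce^{(\beta+p)t}$, so (\ref{eq: exponents}) gives (\ref{eq: size}). The bounds $|d\log\rho^2|_\theta^2\leq Ce^t$ and $|dF|_\theta^2\leq Ce^{(\ell+1)t}$ then give (\ref{eq: hess}).

In a tube, $\rho_0|dx/x|_{\omega_0}$ is constant and $dy=x^{m_j\ell}dw+m_j\ell\,y\,dx/x$. Since $m_j\ell-b\geq1$, we get
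$$\rho_0\big(|dx|_{\omega_0}+|dy|_{\omega_0}\big)\leq C(|x|+|y|).$$
This implies (\ref{eq: tube}), because $\rho^2/\rho_0^2$, $\mu/\omega_0^n$ and $\omega$ are smooth in $(x,y)$.
\end{proof}

We set $\eta=(6\ell\max m_j)^{-1}$ and take the exponent $\gamma$ of Section \ref{sect: cones} in $(2-\eta,2)$. The following observation is the reason for choosing $\ell>a/n$. For $\lambda$ large,
\begin{equation}\label{eq: dichotomy}
B_\lambda\cap\{e^{(\ell-1)t}>\lambda^{2-2\eta}\}\text{ lies in the tubes, and }|x|+|y|\leq C\lambda^{-2\eta}\text{ there.}
\end{equation}
Indeed, on this set $|s|^2\leq\lambda^{-1/\ell}$ and $|\sigma|^2=|F|^2e^{-\ell t}\leq\lambda^{2\eta}|s|^2\leq\lambda^{-4\eta}$.

\subsection{Barriers}

For $|\vep|\leq1/2$ and $\lambda>1$ we define
$$u_\vep=(1+\vep)|F|^2+(1+\vep)^{1-n}\rho^2,\qquad u_{\vep,\lambda}^\pm=u_\vep\pm\lambda^{-\eta}(u_\vep+\lambda^2t).$$
On $B_\lambda$ we have $u^\pm_{\vep,\lambda}-u_\vep=O(\lambda^{2-\eta}\log\lambda)=o(\lambda^\gamma)$.

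\begin{lem}\label{lem: barriers}
If $\lambda$ is large, independently of $\vep$, the following holds on $B_\lambda$.
\begin{itemize}
\item[(a)] The psh function $u^+=u^+_{\vep,\lambda}$ satisfies $(dd^cu^+)^n>\mu$.
\item[(b)] The function $u^-=u^-_{\vep,\lambda}$ satisfies $(2\omega+dd^cu^-)^n<\mu$ wherever $2\omega+dd^cu^-\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
Consider first a point where $e^{(\ell-1)t}\leq\lambda^{2-2\eta}$. By (\ref{eq: exponents}),
$$\mu\leq C\lambda^{n(2-2\eta)}\theta^n<(\lambda^{2-\eta}\theta)^n\leq(dd^cu^+)^n .$$
The kernel of $dF$ is not zero, and on this kernel (\ref{eq: hess}) gives
$$2\omega+dd^cu^-\leq(C\lambda^{2-2\eta}-\lambda^{2-\eta})\theta<0 .$$

At the other points we use (\ref{eq: tube}) and (\ref{eq: dichotomy}). The forms $dd^cu_\vep$ and $2\omega+dd^cu_\vep$ agree with $(1+\vep)dd^c|w|^2+(1+\vep)^{1-n}dd^c\rho_0^2$ up to a relative error $O(\lambda^{-2\eta})$. The top power of the latter form is $\omega_0^n=(1+O(\lambda^{-2\eta}))\mu$. The factors $1\pm\lambda^{-\eta}$ absorb these errors, and the terms $\pm\lambda^{2-\eta}\theta$ have the favorable sign.
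\end{proof}

Thus, if $\omega_u>0$, the function $u-u^+$ has no local minimum at a point where $\omega_u^n\leq\mu$. For $c\geq1/2$, the function $u-cu^-$ has no local maximum at a point where $\omega_u^n\geq c^n\mu$. We deduce that the difference between a solution and the model cannot concentrate in the region $\rho\ll r$.

\begin{lem}\label{lem: nonconc}
Fix $K>0$ and $\delta\in(0,1)$. Assume that $u=r^2+h$ solves $\omega_u^n=\mu$ on $B_{3\lambda}$, with $|h|\leq K\lambda^\gamma$. Then, as $\lambda\to+\infty$,
$$\sup_{\{r\leq\lambda\}}|h|\leq\sup_{B_{3\lambda}\cap\{\rho\geq\delta\lambda\}}|h|+\big(C_nK\delta^2+o(1)\big)\lambda^\gamma .$$
\end{lem}

\begin{proof}
Let $z$ be a point with $r(z)\leq\lambda$ and $\rho(z)<\delta\lambda$. Set $\vep=2K\lambda^{\gamma-2}$ and
$$V=\{|F-F(z)|<\lambda,\ \rho<\delta\lambda\}\Subset B_{3\lambda}.$$
After adding a pluriharmonic function, $u^-_{\vep,3\lambda}$ takes on $\overline V$ the form
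$$r^2+\vep|F-F(z)|^2+O(\vep\delta^2\lambda^2)+o(\lambda^\gamma).$$
The difference between $u$ and this function attains its maximum on $\partial V$. Therefore
$$h(z)\leq\max_{\partial V}\big(h-\vep|F-F(z)|^2\big)+\big(C_nK\delta^2+o(1)\big)\lambda^\gamma .$$
The quantity under the maximum is negative where $|F-F(z)|=\lambda$, and $\rho=\delta\lambda$ on the rest of $\partial V$. This bounds $h(z)$ from above. The lower bound follows in the same way from $u^+_{-\vep,3\lambda}$.
\end{proof}

\subsection{Rescaling}

Let $V\Subset\Kc$. At the point $\lambda\cdot z$, with $z\in V$, the coordinates $x$ and $y=wx^{m_j\ell}$ are holomorphic functions of $z$ of size $O(\lambda^{-1/b})=O(\lambda^{-\eta})$. So $\lambda\cdot V$ lies in the tubes for large $\lambda$. Pulling back by $z\mapsto\lambda\cdot z$ we get, in $\Cc^\infty_{\rm loc}(\Kc)$,
\begin{equation}\label{eq: rescale}
\lambda^{-2}r^2=r_0^2+O(\lambda^{-\eta}),\qquad\lambda^{-2}\omega=O(\lambda^{-\eta}),\qquad\lambda^{-2n}\mu=(1+O(\lambda^{-\eta}))\,\omega_0^n .
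\end{equation}
Conversely, by (\ref{eq: size}), (\ref{eq: tube}) and (\ref{eq: dichotomy}), for fixed $\delta>0$ and large $\lambda$,
\begin{equation}\label{eq: regular}
B_{3\lambda}\cap\{\rho\geq\delta\lambda\}\subset\lambda\cdot\{r_0\leq4,\ \rho_0\geq\delta/2\}.
\end{equation}

\begin{lem}\label{lem: limit}
Let $V\Subset\Kc$ be open, let $\lambda_j\to+\infty$, and let $q_j\to q$ in $\Cc^\infty(\overline V)$. Assume that $u_j=r^2+h_j$ solves
$$\omega_{u_j}^n=\exp\big(\lambda_j^{\gamma-2}q_j(\lambda_j^{-1}\cdot z)\big)\,\mu\quad\text{on }\lambda_j\cdot V,$$
and that the functions $H_j(z)=\lambda_j^{-\gamma}h_j(\lambda_j\cdot z)$ are uniformly bounded on $V$. Then a subsequence of $H_j$ converges in $\Cc^2_{\rm loc}(V)$ to a solution of $\Delta_0H=q$.
\end{lem}

\begin{proof}
Set $\vep_j=\lambda_j^{\gamma-2}$, so that $\lambda_j^{-\eta}=o(\vep_j)$. By (\ref{eq: rescale}) the equation reads
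$$(\alpha_j+\vep_jdd^cH_j)^n=e^{\vep_j\tilde q_j}\alpha_j^n,$$
where $\alpha_j\to\omega_0$ and $\tilde q_j\to q$ smoothly. On a small ball, the implicit function theorem gives a solution $g_j$ of the same equation, with zero boundary values, which is bounded in $\Cc^{4,1/2}$. We apply Theorem \ref{thm: Savin} to $\alpha=\alpha_j+\vep_jdd^cg_j$ and $v=\vep_j(H_j-g_j)$. It shows that $H_j$ is locally bounded in $\Cc^{2,1/2}$. We then extract a subsequence and expand the equation to first order in $\vep_j$.
\end{proof}

\section{Complete solutions}\label{sect: complete}

\subsection{Approximate equations}

Let $R$ be large and let $P\in\Pc$ with $\|P\|\leq1$. All estimates below are uniform in $P$. Write $\mu=e^G\theta^n$, and let $\xi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[3,+\infty)$. We set
$$G_{R,P}=\xi(r^2/R^2)\,G+R^{\gamma-2}q_P(R^{-1}\cdot z),\qquad\phi=r^2+\frac{(r^2-R^2)^2}{R^2},\qquad M=30\,\ell R^2 .$$
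The term involving $q_P$ is supported in the tubes, within $B_R\setminus B_{R/3}$. So $G_{R,P}$ is smooth on $X$, with support in $B_{2R}$. It satisfies
\begin{equation}\label{eq: G}
-C\leq G_{R,P}\leq n\ell t+C,\qquad|\Delta_\theta G_{R,P}|\leq Ce^{(k+2)t}.
\end{equation}
These bounds follow from (\ref{eq: exponents}), (\ref{eq: hess}) and Condition $\Mc(p)$, together with the inequality $\omega_0\leq2dd^cr^2$ on the support of the second term. Since $\phi=r^4/R^2-r^2+R^2$, we also have
\begin{equation}\label{eq: phi}
\phi\geq\max\Big(r^2,\ \frac{3R^2}4,\ \frac{3r^4}{4R^2}\Big),\qquad\Delta_\theta\phi\leq C\phi\,e^{(k+1)t}.
\end{equation}

Fix a smooth convex function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,+\infty)$, and $\chi(y)=y-1$ for $y\geq2$. We look for $v\in\Cc^\infty(X)$ such that
\begin{equation}\label{eq: approx}
(\omega+M\theta+dd^cv)^n=e^{G_{R,P}+\chi(u-\phi)}\,\theta^n,\qquad u:=v+Mt .
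\end{equation}
On $U$ the left-hand side is $\omega_u^n$. The exponent on the right is a smooth function on $X\times\R$, because $Mt-\phi\to-\infty$ along $D$.

\begin{prop}\label{prop: approx}
For large $R$, equation (\ref{eq: approx}) has a unique solution, which depends continuously on $P$. The function $u=u_{R,P}$ satisfies $u\geq R^2/2$ on $U\setminus B_R$, and $h_{R,P}:=u-r^2$ satisfies
\begin{equation}\label{eq: outer}
|h_{R,P}|\leq C_0\|P\|R^\gamma\Big(1-\frac{r^2}{R^2}\Big)+o(R^\gamma)\quad\text{on }\{r\leq R\}.
\end{equation}
\end{prop}

\begin{proof}
Choose $C_0$ with $|q_P|\leq C_0\|P\|$, and put $\vep=C_0\|P\|R^{\gamma-2}$ and $\lambda=3R$. Let $\psi$ be a smooth function with $\psi(y)=y$ for $y\leq9R^2$, such that $y\psi'(y)$ is non-decreasing and at most $\min(y,10R^2)$. Then
$$\underline u=(1+\vep)\big[(1+\lambda^{-\eta})\,\psi(r^2)+\lambda^{2-\eta}t\big]$$
is psh on $U$, and $\underline u-Mt/2$ is bounded from above. On $B_{2R}$ we have $\underline u=(1+\vep)u^+_{0,\lambda}$ and $G_{R,P}\leq G+\vep$. Outside $B_{2R}$ we have $G_{R,P}=0$. Hence Lemma \ref{lem: barriers} gives
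\begin{equation}\label{eq: sub}
(dd^c\underline u)^n>e^{G_{R,P}}\theta^n\quad\text{on }U .
\end{equation}

The function $\underline u-Mt/2$ extends to an $(M\theta/2)$-psh function on $X$. Its non-pluripolar mass is at most the volume of the class, so
$$\int_Xe^{G_{R,P}}\theta^n\leq\int_X(M\theta/2)^n<\int_X(\omega+M\theta)^n .$$
Theorem \ref{thm: Yau} therefore provides a solution. The same inequality shows that $u>\phi$ somewhere. Thus no other solution differs from it by a constant, which proves uniqueness. It also follows that the linearized operator $\Delta_{\omega_u}-\chi'(u-\phi)$ is invertible, which gives continuity in $P$.

\smallskip
\noindent\emph{Lower bound.} The function $u-\underline u$ tends to $+\infty$ along $D$. At its minimum point, (\ref{eq: sub}) forces $u>\phi$. Hence $u-\underline u\geq\inf_U(\phi-\underline u)$. Since $t\leq C\log R+r^2/R^2$, we have $\underline u\leq(1+\vep')r^2+o(R^\gamma)$ on $U$, with $\vep'=\vep+CR^{-\eta}$. Moreover
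$$\phi-(1+\vep')r^2\geq-\vep'R^2-\vep'^2R^2/4=-\vep R^2-o(R^\gamma).$$
We obtain $u\geq(1+\vep)\psi(r^2)-\vep R^2-o(R^\gamma)$ on $U$, which contains both lower bounds.

\smallskip
\noindent\emph{Upper bound.} At a maximum point of $u-(1+R^{-2})\phi$, the bounds (\ref{eq: phi}) and (\ref{eq: size}) give $\tr_\theta\omega_u\leq C\phi^{k+2}$. The equation then yields $u-\phi\leq C\log\phi$ at that point. So the maximum is at most $C\log\phi-\phi/R^2\leq C'\log R$, and $u\leq R^2+C\log R$ on $\{r=R\}$. On $B_R$ we have $\omega_u^n\geq(1-\vep)^n\mu$. Therefore $u-(1-\vep)u^-_{0,R}$ attains its maximum over $\{r\leq R\}$ on $\{r=R\}$, and
$$u\leq(1-\vep)r^2+\vep R^2+o(R^\gamma)\quad\text{on }\{r\leq R\}.\qedhere$$
\end{proof}

By (\ref{eq: outer}), for each $c<1$ we have $u_{R,P}<\phi$ on $B_{cR}$ once $R$ is large, so that the term $\chi(u-\phi)$ vanishes there. In particular $u_{R,P}$ solves (\ref{eq: main}) on $B_{R/3}$.

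\subsection{Uniform estimate}

The bound (\ref{eq: outer}) is useless on a fixed compact set. We now choose $P$ so as to obtain a bound at all scales.

\begin{thm}\label{thm: C0}
There is $C>0$ such that, for every large $R$, one can find $P\in\Pc$ with $\|P\|\leq1$ and
$$|u_{R,P}-r^2|\leq Cr^\gamma\quad\text{on }B_R .$$
\end{thm}

\begin{proof}
For large $\lambda\leq R/4$ we define
$$\Phi_{R,\lambda}(P)=\big(h_{R,P}(\lambda\cdot z_i)\big)_{1\leq i\leq N}\in\R^N,\qquad\Nc_{R,\lambda}(P)=\max_{\{r\leq R\}}\frac{|h_{R,P}|}{\max(r,\lambda)^\gamma}.$$
Both are continuous in $(\lambda,P)$. Set $K=16(C_0+1)$.

\smallskip
\noindent\emph{Step 1: the outer scale.} Let $R_j\to+\infty$ and $P_j\to P$. By (\ref{eq: outer}) and Lemma \ref{lem: limit}, a subsequence of $R_j^{-\gamma}h_{R_j,P_j}(R_j\cdot z)$ converges locally uniformly on $\Kc_1$ to a function $H$ with $\Delta_0H=q_P$ and $|H|\leq C_0(1-r_0^2)$. By Lemma \ref{lem: sources},
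\begin{equation}\label{eq: steer}
\|I_\nu H-P\|\leq\tfrac12\|P\|,\qquad0\leq\nu\leq1/4 .
\end{equation}
Take $\nu=1/4$ and identify $\R^N$ with $\Pc$ by evaluation at the points $\frac14\cdot z_i$. It follows that, for large $R$, we have $\|R^{-\gamma}\Phi_{R,R/4}(P)-P\|<1$ on the unit sphere of $\Pc$. So $\Phi_{R,R/4}$ has degree one on the unit ball. By (\ref{eq: outer}) we also have $\Nc_{R,R/4}<K$ on this ball.

\smallskip
\noindent\emph{Step 2: an a priori estimate.} We claim that there is $\lambda_0$ such that, whenever $\lambda_0\leq\lambda\leq R/4$ and $\|P\|\leq1$,
\begin{equation}\label{eq: claim}
\Phi_{R,\lambda}(P)=0,\ \ \Nc_{R,\lambda}(P)\leq K\quad\Longrightarrow\quad\|P\|<1,\ \ \Nc_{R,\lambda}(P)<K .
\end{equation}
Otherwise there are counterexamples $(R_j,\lambda_j,P_j)$ with $\lambda_j\to+\infty$. Write $h_j=h_{R_j,P_j}$. We may assume that $P_j\to P$, that $\lambda_j/R_j\to\nu\in[0,1/4]$, and that the limit $H$ of Step 1 exists. If $\nu>0$, then $H$ vanishes at the points $\nu\cdot z_i$. If $\nu=0$, then $|H|\leq Kr_0^\gamma$. In both cases $I_\nu H=0$, and (\ref{eq: steer}) gives $P=0$.

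Hence, for large $j$, we must have $\Nc_{R_j,\lambda_j}(P_j)=K$. Let $x_j$ be a point where this maximum is attained, and set $\Lambda_j=\max(r(x_j),\lambda_j)$. Since $P_j\to0$, (\ref{eq: outer}) shows that $K\Lambda_j^\gamma=|h_j(x_j)|=o(R_j^\gamma)$. Thus $R_j/\Lambda_j\to+\infty$.

We rescale again, this time by $\Lambda_j$, and assume that $\lambda_j/\Lambda_j\to\nu'\in[0,1]$. By Lemma \ref{lem: limit}, a subsequence of $\Lambda_j^{-\gamma}h_j(\Lambda_j\cdot z)$ converges locally uniformly on $\Kc$ to a harmonic function $H'$ with $|H'|\leq K\max(r_0,\nu')^\gamma$. By Lemma \ref{lem: Taylor}, $H'\in\Pc$. As before, either $\nu'>0$ and $H'$ vanishes at the points $\nu'\cdot z_i$, or $H'=O(r_0^\gamma)$. So $H'=0$.

By (\ref{eq: regular}), for each $\delta>0$ we get $h_j=o(\Lambda_j^\gamma)$ on $B_{3\Lambda_j}\cap\{\rho\geq\delta\Lambda_j\}$. Moreover $|h_j|\leq9K\Lambda_j^\gamma$ on $B_{3\Lambda_j}$. Lemma \ref{lem: nonconc} now gives
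$$K=\Lambda_j^{-\gamma}|h_j(x_j)|\leq9C_nK\delta^2+o(1).$$
This is false for small $\delta$, and the claim follows.

\smallskip
\noindent\emph{Step 3: conclusion.} Fix a large $R$. The set
$$\mathcal V=\big\{(\lambda,P)\in[\lambda_0,R/4]\times\Pc\ :\ \|P\|<1,\ \Nc_{R,\lambda}(P)<K\big\}$$
is bounded and relatively open. By (\ref{eq: claim}), $\Phi_{R,\lambda}(P)$ does not vanish on its relative boundary. By homotopy invariance, the Brouwer degree of $\Phi_{R,\lambda}$ on the slice $\mathcal V_\lambda$ is independent of $\lambda$, and it equals one by Step 1. In particular $\mathcal V_{\lambda_0}$ is not empty. Any of its elements has the required property, since $r$ is bounded below by a positive constant.
\end{proof}

\subsection{Laplacian estimate}

Let $u=v+Mt$ be the solution given by Theorem \ref{thm: C0}. The usual test function would produce a bound exponential in $u$. We use $\log u$ instead. This works because, by (\ref{eq: size}), $\log r^2$ and $\ell t$ agree up to a relative error $k/\ell$.

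\begin{thm}\label{thm: C2}
There is $C>0$, independent of $R$, such that
$$\tr_\theta\omega_u\leq Ce^{(\ell+k_1)t}\quad\text{on }B_R .$$
\end{thm}

\begin{proof}
By Theorem \ref{thm: C0} and Proposition \ref{prop: approx}, there is $C_1>0$ such that $W:=u+C_1$ satisfies
$$W\geq\max\big(1,\tfrac12\min(r,R)^2\big)\ \text{ on }U,\qquad W\leq Cr^2\ \text{ on }B_R .$$
Set $\tau=(\ell-k)^{-1}\log W$. On $B_{2R}\cup\{u\geq\phi\}$ we have $r^2\leq CW$. Thus by (\ref{eq: size}),
\begin{equation}\label{eq: t tau}
t\leq\tau+C\quad\text{on }B_{2R}\cup\{u\geq\phi\}.
\end{equation}

Let us check that
\begin{equation}\label{eq: v tau}
-v/M\leq\tau+C\quad\text{on }U .
\end{equation}
Since $-v/M=t-u/M$, this holds on $B_{2R}$. For the other points it suffices to show that $\max_X(-v/M)\leq(\ell-k)^{-1}\log R^2+C$. This is clear if the maximum is attained in $B_{2R}$. If it is attained elsewhere, (\ref{eq: approx}) gives $e^{\chi(u-\phi)}\geq M^n>1$ at that point. The point then lies in $U$, with $u>\phi\geq r^2$, and there
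$$-v/M\leq(\ell-k)^{-1}\log r^2+C-r^2/M\leq(\ell-k)^{-1}\log R^2+C'.$$

Write $S=\tr_\theta\omega_u$, $S'=\tr_{\omega_u}\theta$, and consider
$$Q=\log S-(A+1)\frac vM-L\log W,\qquad L=1+\frac{nk+A+1}{\ell-k}.$$
The first two terms are smooth on $X$, and $W\to+\infty$ along $D$. So $Q$ attains its maximum at some $x_0\in U$. We have
$$\Delta_{\omega_u}(-v/M)\geq S'-n/M,\qquad\Delta_{\omega_u}\log W\leq n/W .$$
By convexity of $\chi$ we also have $\Delta_\theta\,\chi(u-\phi)\geq\chi'\cdot(S-C-\Delta_\theta\phi)$, where $\chi'=\chi'(u-\phi)\in[0,1]$. Combining this with Lemma \ref{lem: AY}, (\ref{eq: G}) and (\ref{eq: t tau}), we find at $x_0$
\begin{equation}\label{eq: max}
S'+\chi'\cdot\Big(1-\frac{\Delta_\theta\phi}S\Big)\leq\frac{Ce^{(k+2)\tau}}S+\frac CM+\frac CW .
\end{equation}

We claim that
\begin{equation}\label{eq: S}
S\leq CWe^{nk\tau}\quad\text{at }x_0 .
\end{equation}
By (\ref{eq: phi}) and (\ref{eq: t tau}), there is $C_2\geq1$ such that $2\Delta_\theta\phi\leq C_2We^{(k+2)\tau}$ wherever $\chi'\neq0$. Since $k+2\leq nk$, we may assume that $S\geq C_2We^{(k+2)\tau}$ at $x_0$. Then (\ref{eq: max}) becomes
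$$S'+\frac{\chi'}2\leq\frac CM+\frac CW\leq\frac{C'}{\min(r,R)^2}.$$
If $u-\phi\geq2$ at $x_0$, then $\chi'=1$ and $W\geq3R^2/4$, which contradicts the first inequality for large $R$. Hence $\chi(u-\phi)\leq1$ at $x_0$, and
$$S\leq n\,\frac{\omega_u^n}{\theta^n}\,(S')^{n-1}\leq Ce^{G_{R,P}}\min(r,R)^{2-2n}.$$
If $x_0\notin B_{2R}$ this gives $S\leq C$. If $x_0\in B_{2R}$ we use $e^{G_{R,P}}\leq Ce^{n\ell t}\leq Cr^{2n}e^{nkt}$ to get $S\leq Cr^2e^{nkt}$. In both cases (\ref{eq: S}) follows.

By (\ref{eq: v tau}), (\ref{eq: S}) and the choice of $L$, we have $Q\leq Q(x_0)\leq C$. On $B_R$ we have $v/M\leq u/M\leq C$, and so
$$S\leq CW^L\leq Cr^{2L}\leq Ce^{L\ell t}.$$
Finally $L\ell\leq\ell+k_1$, because $\ell\geq2k$.
\end{proof}

\subsection{Proof of Theorems \ref{thm: ricci} and \ref{thm: MA}}

The functions given by Theorem \ref{thm: C0} solve (\ref{eq: main}) on $B_{R/3}$. On compact subsets of $U$, these functions and their Laplacians are bounded independently of $R$. The complex Evans-Krylov estimate (see \cite{W12}) and the Schauder estimates bound their higher derivatives. Along a sequence $R\to+\infty$ they converge in $\Cc^\infty_{\rm loc}(U)$ to a solution $\f$ of (\ref{eq: main}) such that
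\begin{equation}\label{eq: final}
|\f-r^2|\leq Cr^\gamma,\qquad\omega_\f\leq Ce^{(\ell+k_1)t}\theta .
\end{equation}
In particular $\f$ is an exhaustion function. Since $\omega_\f^n\geq C^{-1}e^{(a-p)t}\theta^n$, we deduce from (\ref{eq: exponents}) that
$$\omega_\f\geq C^{-1}e^{(\beta-p-(n-1)k_1)t}\,\theta\geq C^{-1}e^{(\ell+1-k-(n-1)k_1)t}\,\theta .$$
The numbers $k$, $k_1$ and $\ell-a/n$ are bounded in terms of $X,D,p$, so we obtain the two-sided bound in Theorem \ref{thm: MA}. By (\ref{eq: a0}) we have $\omega_\f\geq C^{-1}e^t\theta$. The proper function $t$ therefore has bounded gradient for $\omega_\f$, and $\omega_\f$ is complete. This proves Theorem \ref{thm: MA}.

Let $\Omega$ be as in Theorem \ref{thm: ricci}. By the $dd^c$-lemma, $\Omega=\Ric(\omega)-a\theta-dd^c\log f$ for some smooth positive function $f$ on $X$. The metric given by Theorem \ref{thm: MA} with $p=0$ has Ricci form $\Omega$.

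On $\PP^n$ we use the Fubini-Study metric on all line bundles. Then $A=0$, $\sum\Theta_j\leq\theta$, and $k+(n-1)k_1=4n^3-2n^2+2n-1$. Since $\ell\geq a/n$ and $\beta\geq\ell-2n$, the conditions (\ref{eq: a0}) hold for $a\geq4n^4$. \qed

\section{Behavior near the divisor}\label{sect: asymp}

\subsection{Proof of Theorem \ref{thm: asymp}}

By (\ref{eq: final}) and (\ref{eq: size}),
$$|s|^{2\ell}\f=|\sigma|^2+O(e^{-2t})+O\big(e^{-(1-\gamma/2)\ell t}\big),$$
which is the first assertion. Let $\f,\f'$ correspond to $\sigma,\sigma'$, and assume that $|\sigma|^2\neq|\sigma'|^2$ somewhere on $D$. By continuity this happens at a smooth point of the support of $D$. On a small punctured disc transverse to $D$ at that point, the means of $\f-\f'$ over the circles $|x|=\delta$ grow like a negative power of $\delta$. If we had $\omega_\f=\omega_{\f'}$, the function $\f-\f'$ would be harmonic on the punctured disc, and these means would be affine in $\log\delta$. So the two metrics differ. The multiples $c\sigma$, $c>0$, already give a continuum of them. \qed

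\subsection{Poles of small order}

We end with the obstruction mentioned in the introduction.

\begin{prop}\label{prop: small}
A smooth volume form $\mu$ on $U$ with $\int_Ut^2\mu<+\infty$ is not the volume form of a complete K\"ahler metric. This applies to $f|s|^{-2a}\omega^n$ when $f$ is bounded and $a$ is smaller than the log canonical threshold of $(X,D)$.
\end{prop}

\begin{proof}
The non-constant function $t\geq0$ is subharmonic for every K\"ahler metric on $U$. On a complete manifold, a non-negative subharmonic function in $L^2$ is constant \cite{Y76}. For the last assertion, $|s|^{-2a'}$ is integrable for some $a'>a$, and $t^2\leq C|s|^{-2(a'-a)}$.
\end{proof}

\end{document}
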